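\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\im}{Im}

\title{Correlation-Based Imaging Beyond the Equipartition Distance in a Random Waveguide: the Sharp Depth Limit}
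\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the imaging of a reflector in a weakly random waveguide when all sources and receivers are much farther from it than the energy equipartition distance. The data come from one unknown realization of the medium, described by the usual diffusion limit of the coupled mode equations. We show that the depth to which imaging is possible is the square of the bandwidth. Let the scaled distance be $L\gg1$ and the scaled bandwidth be $L^b$. If $b>1/2$, then an explicit correlation-based method, which needs no knowledge of the medium, recovers the reflection matrix of a generic reflector of any strength, up to one phase per mode. Its accuracy is optimal up to a logarithm. If $b<1/2$, then no method can recover more than the singular values of this matrix, even when the noise is as small as any fixed power of $1/L$. We also show that point reflectors can be located in cross range with a bandwidth polynomial in $L$.
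\end{abstract}

%%%%%%%%%%%%%%%
\section{Introduction}

Waves that travel far in a random waveguide appear to forget where they came from. Beyond the energy equipartition distance the mean field is exponentially small, and the mean powers of the modes are exponentially close to each other whatever the initial excitation \cite[Chapter 20]{FGPS}, \cite{GP}. This distance is therefore commonly regarded as the limit of cross-range imaging.

The known methods either stay within this limit or use additional measurements. Coherent imaging with mode filtering works as long as some modes remain coherent \cite{BGT}. Inversion of the transport equations for the mode powers goes farther \cite{BIT,AAB}, but the cross-range profile of a source is found there to be lost in the equipartition regime. Ammari, Garnier and Jing \cite{AGJ}, building on the virtual source method \cite{BC}, showed that the source may be remote if one migrates the cross correlations recorded by a passive array. Their array must be closer to the reflector than the equipartition distance. Ghost imaging \cite{BG} allows a remote detector, but it requires a reference energy flux at the range of the target. Two questions remain. Can a reflector be imaged when no instrument is near it? If so, how deep can it be?

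In this paper we answer both questions in the asymptotic model used in \cite{AGJ}. Let $L$ and $B$ be the scaled distance and bandwidth. We prove that the transition occurs at $L\approx B^2$. At smaller depths the mode mixing can be undone completely, with an error of order $L^{1/4}B^{-1/2}$. One obtains the response that the reflector would have in the ideal waveguide, at an unspecified range, and no Born approximation is involved. At larger depths the data reveal only the singular values of this response. Thus equipartition is not an obstruction to imaging. There is nevertheless a true depth limit, although the model has neither absorption nor backscattering.

The positive result comes from travel times. A wave that starts in a slow mode stays slow over about one equipartition distance, and it never makes up the resulting delay. The mean of the Wigner--Smith delay matrix is therefore diagonal in the modes \emph{at the reflector}, with eigenvalue gaps that do not decay with $L$. Reciprocity gives access to this matrix, written in the singular basis of the reflector, from the echoes alone. By averaging it over the band and diagonalizing, we find the singular vectors of the reflector. The negative result comes from entropy. The transmitted signals last a time of order $\sqrt L$, so their entropy is about $B\sqrt L$. The derivative of this entropy with respect to $L$ bounds the Fisher information about the singular vectors of the reflector.

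Several of the tools come from other work. The use of the Takagi factorization of a round-trip matrix is due to Gu, Mahalati and Kahn \cite{GMK}, who calibrate an optical fiber with a specially designed reflector at its far end; see \cite{Gordon,Lee,Reynolds} for later developments. Here both the medium and the reflector are unknown. The delay matrix of a multimode waveguide is studied in \cite{FK}, and the $\sqrt L$ spreading of arrival times is classical \cite{GP,HK}. Bounding the distance between translates of a random walk by an entropy increment is an idea from the theory of random walks on groups \cite{KV,EK,BDKY}. We combine it with de Bruijn's identity, whose version on Lie groups is in \cite{Chir}. Our lower bound concerns an unknown medium. When the realization is known, scattering does not reduce the mean Fisher information \cite{HBKR}.

The plan is the following. Section \ref{sec:form} describes the model and states the results. Section \ref{sec:func} introduces the imaging functionals. Section \ref{sec:stab} proves their statistical stability and explains how to use them with one source and a passive array. Section \ref{sec:lim} proves the lower bounds, and Section \ref{sec:low} treats reflectors of low rank. We end with some comments on the scope of the results.

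%%%%%%%%%%%%%%%
\section{Formulation of the Imaging Problem}
\label{sec:form}

\subsection{The ideal waveguide}

We consider scalar waves in the strip $(0,a)\times\R$, with Dirichlet boundary conditions and background speed $c_0$. At the carrier frequency $\omega_0$, which is not a cutoff frequency, there are $N\ge2$ propagating modes $\phi_j(x)e^{\pm i\beta_jz}$, where
$$
\phi_j(x)=\sqrt{2/a}\,\sin(\pi jx/a),\qquad \beta_j(\omega)=\sqrt{\omega^2/c_0^2-\pi^2j^2/a^2}.
$$
Mode amplitudes are normalized by the energy flux. The slownesses $s_j=\beta_j'(\omega_0)$ satisfy $0<s_1<\dots<s_N$. We write $s=(s_j)$, $S=\diag(s)$, $\bar s=\frac1N\sum_js_j$ and $\one=(1,\dots,1)^T$. A diagonal unitary matrix is called a \emph{modal phase} and is denoted by $\Phi$. The norm $\|\cdot\|$ is the Hilbert--Schmidt norm.

\subsection{The randomly perturbed waveguide}

The speed is now given by $c^{-2}=c_0^{-2}(1+\eps\nu(x,z))$, where $\nu$ is bounded, centered, and stationary and mixing in $z$. As in \cite{AGJ}, evanescent modes and backscattering by the medium are neglected. We assume that the differences $\beta_j-\beta_l$, $j\neq l$, are distinct at $\omega_0$.

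Consider the propagator over the distance $z/\eps^2$ at the frequency $\omega_0+\eps^2h$, with the carrier phases $e^{i\beta_j(\omega_0)z/\eps^2}$ removed. By the diffusion approximation \cite[Chapters 6 and 20]{FGPS}, \cite{GP}, it converges in law as $\eps\to0$, jointly for finitely many $h$, to the unitary solution $V(h,z)$ of the Stratonovich equation
\begin{equation}
dV=i(hS+D)V\,dz+i\sum_\alpha H_\alpha V\circ dw_\alpha(z),\qquad V(h,0)=I.
\label{eq:sde}
\end{equation}
The $w_\alpha$ are independent standard Brownian motions, the same for all $h$, and $D$ is real and diagonal. The Hermitian matrices $H_\alpha$ are of two kinds. With $E_{jl}$ the matrix units, the off-diagonal ones are
$$
\sqrt{\Gamma_{jl}/2}\,(E_{jl}+E_{lj}),\qquad i\sqrt{\Gamma_{jl}/2}\,(E_{jl}-E_{lj}),\qquad j<l,
$$
where $C_{jl}(z)=\int_0^a\nu(x,z)\phi_j\phi_l\,dx$ and
$$
\Gamma_{jl}=\frac{\omega_0^4}{4c_0^4\beta_j\beta_l}\int_\R\E[C_{jl}(0)C_{jl}(z)]\cos((\beta_j-\beta_l)z)\,dz\ge0,\qquad j\ne l .
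$$
The others are real diagonal matrices. We denote by $z\Gamma^{(1)}$ the covariance of the diagonal of $W(z)=\sum_\alpha H_\alpha w_\alpha(z)$.

We set $\Gamma_{jj}=-\sum_{l\ne j}\Gamma_{jl}$ and assume that the symmetric matrix $\Gamma$ is irreducible. The inverse of its spectral gap is the equipartition distance.

Equation \eqref{eq:sde} is our model, and all results are proved for it. The constants $C,c>0$ may depend on its coefficients, but never on the distance, the frequencies or the noise level. We will use four elementary facts.

\smallskip
(F1) For real $h$, the matrix $\Omega=V(h,z)^{-1}V(h+\eta,z)$ solves $\partial_z\Omega=i\eta\,V(h,z)^*SV(h,z)\,\Omega$. Hence $V$ is entire in the frequency. In operator norm, $V(h+\eta,z)$ is bounded by $e^{s_Nz|\eta|}$ and $\partial_h^kV(h,z)$ by $(s_Nz)^k$. The Wigner--Smith matrix at distance $L$ is
\begin{equation}
Q(h):=-iV(h,L)^*\partial_hV(h,L)=\int_0^LV(h,z)^*SV(h,z)\,dz .
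\label{eq:Q}
\end{equation}

(F2) For fixed $z$, the random functions $\Phi V(\cdot,z)\Phi^*$ and $V(\cdot,z)^T$ have the same law as $V(\cdot,z)$. Indeed, the law of $W$ is invariant under conjugation by $\Phi$, under transposition, and under reversal of the order of its increments.

(F3) The operator $\cG A=-\frac12\sum_\alpha[H_\alpha,[H_\alpha,A]]$ satisfies $\cG\diag(v)=\diag(\Gamma v)$.

(F4) Every $G\in SU(N)$ is a product of at most $C$ factors $e^{itH_\alpha}$ with $|t|\le C$. To see this, reduce $G$ to the identity by Givens rotations along a spanning tree of the graph $\{\Gamma_{jl}>0\}$, one leaf at a time, and write each rotation with Euler angles.

\subsection{Modeling the reflector and the data}

The reflector has a size independent of $\eps$ and lies at the distance $L/\eps^2$ from the array. Its shape and contrast are arbitrary. It is described by its reflection matrix $R$ at the frequency $\omega_0$ in the ideal waveguide, in which we include the carrier phases. By reciprocity and conservation of energy, $R$ belongs to the set $\cR$ of complex symmetric $N\times N$ matrices of operator norm at most one. Reciprocity also shows that the propagators in the two directions are transposes of each other. In view of (F2), the response matrix at the array can be written as
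\begin{equation}
M(h)=V(h,L)\,R\,V(h,L)^T .
\label{eq:M}
\end{equation}

The data are noisy samples of $M$, for one realization of $V$, in a band of width $B$:
\begin{equation}
Y_m=M(h_m)+\sigma Z_m,\qquad h_m=m\delta,\quad \delta=B/n,\quad m=0,\dots,n .
\label{eq:data}
\end{equation}
The entries of the $Z_m$ are standard complex Gaussian variables, independent of each other and of $V$. We denote the law of the data by $\PP_R$ and the total variation distance by $\TV$.

Let $\cR_r\subset\cR$ consist of the matrices of rank $r$ whose nonzero singular values are distinct. The set $\cR_N$ is open and dense in $\cR$. We measure errors by
$$
d(R,R')=\min_\Phi\|\Phi R\Phi-R'\| .
$$
This has a simple meaning. Moving the reflector by $z$ along the ideal waveguide changes $R$ into $\Phi R\Phi$, with $\Phi=\diag(e^{i\beta_jz})$. If the $\beta_j$ are rationally independent, these matrices are dense among the modal phases. So $d$ compares the ideal responses of two reflectors regardless of their ranges. Proposition \ref{prop:phases} will show that the modal phases cannot in general be recovered.

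\subsection{The depth limit}

Let $\chi\in\R^N$ be the solution of
\begin{equation}
-\Gamma\chi=s-\bar s\one,\qquad \textstyle\sum_j\chi_j=0 .
\label{eq:chi}
\end{equation}
The number $\chi_j$ is the mean extra delay of a wave that starts in mode $j$. For $t$ near $0$, let $\lambda(t)$ be the eigenvalue of $\Gamma+tS$ with $\lambda(0)=0$, and let $\psi(t)$ be the image of $\one$ under the associated spectral projection. The positive results use one of the following conditions.

\smallskip
(H1) The numbers $\chi_1,\dots,\chi_N$ are distinct.

(H2) The analytic functions $\psi_1,\dots,\psi_N$ are linearly independent.

\smallskip\noindent
Both hold when all $\Gamma_{jl}$, $j\ne l$, equal some $\gamma>0$. In that case $\chi=(s-\bar s\one)/(N\gamma)$, and $\psi_j$ is proportional to $(\lambda+N\gamma-ts_j)^{-1}$. Since $\chi$ and the Taylor coefficients of $\psi$ are rational in the $\Gamma_{jl}$, both conditions hold for all $\Gamma$ outside a proper algebraic subset.

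To state the results simply we fix $b\ge0$ and $q\ge3$, and we let $L\to\infty$ with
\begin{equation}
B=L^b,\qquad n=\lceil(LB)^2\rceil,\qquad \sigma=(LB)^{-q}.
\label{eq:regime}
\end{equation}
The symbol $O_P$ denotes a bound in probability.

\begin{theorem}
\label{thm:main}
In the regime \eqref{eq:regime} the following statements hold.
\begin{enumerate}
\item[(i)] Let $b>1/2$ and assume {\rm(H1)}. For every $R\in\cR_N$, the estimators \eqref{eq:est} satisfy
$$
d(\widehat R,R)+|\widehat L-L|=O_P\big(L^{1/4}B^{-1/2}\big),
$$
uniformly over the matrices $R$ with given singular values.
\item[(ii)] Let $b<1/2$. Then
$$
\sup_{R\in\cR}\ \sup_{G\in SU(N)}\TV\big(\PP_R,\PP_{GRG^T}\big)\longrightarrow0 .
$$
\item[(iii)] Let $b>1/2$ and $R\in\cR_N$. There is $c_R>0$ with the following property. For large $L$, every estimator makes an error of at least $c_RL^{1/4}B^{-1/2}/\log L$ in the distance $d$, with probability at least $1/4$, for some reflection matrix with the same singular values as $R$.
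\end{enumerate}
\end{theorem}

The estimator $\widehat R$ uses neither the realization nor the statistics of the medium. The lower bounds hold even if $L$ and the statistics are known. The singular values of $R$ are always accessible, because they are those of $M(h)$. By Takagi's theorem, recalled below, any $R'$ with the same singular values satisfies $d(R',GRG^T)=0$ for some $G\in SU(N)$. Statement (ii) therefore says that nothing else can be learned.

A point reflector has rank one, so it is not covered by (i). The next theorem covers all ranks, with a larger exponent.

\begin{theorem}
\label{thm:low}
Assume {\rm(H2)}, and suppose that $\Gamma$, $S$ and $r\in\{1,\dots,N\}$ are known. There exist $b_0,q_0$, depending only on $\Gamma$ and $S$, and estimators $\widehat R,\widehat L$ with the following property. In the regime \eqref{eq:regime} with $b>b_0$ and $q\ge q_0$, we have $d(\widehat R,R)+|\widehat L-L|\to0$ in probability for every $R\in\cR_r$.
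\end{theorem}

For a point reflector at cross range $x_{\rm r}$, the modulus $|R_{jj}|$ is proportional to $\phi_j(x_{\rm r})^2/\beta_j$, so that
$$
\frac{\beta_2|R_{22}|}{\beta_1|R_{11}|}=4\cos^2\frac{\pi x_{\rm r}}{a}.
$$
Hence $x_{\rm r}$ is recovered with vanishing error, up to the symmetry $x\mapsto a-x$, which acts as a modal phase.

%%%%%%%%%%%%%%%
\section{Correlation-Based Imaging Functionals}
\label{sec:func}

In this section we extract one-way wave fields from the round-trip data. We then form their cross correlations at neighboring frequencies.

\subsection{Factorization of the response matrix}

Let $R\in\cR_r$. Takagi's theorem states that $R=U\Sigma U^T$, where $U$ is an $N\times r$ matrix with orthonormal columns and $\Sigma=\diag(\rho_1,\dots,\rho_r)$ contains the nonzero singular values, which we list in decreasing order. Then
$$
M(h)=X(h)\Sigma X(h)^T,\qquad X(h)=V(h,L)U .
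$$

For a symmetric matrix $Y$, the map $x\mapsto Y\bar x$ is a symmetric operator on $\C^N\simeq\R^{2N}$ for the inner product ${\rm Re}(y^*x)$. Apply this to $Y=(Y_m+Y_m^T)/2$. Let the columns of $\widehat X_m$ be unit eigenvectors for the $r$ largest eigenvalues, in decreasing order. Choose their signs successively in $m$, so that corresponding columns of $\widehat X_m$ and $\widehat X_{m+1}$ have a nonnegative inner product. Let $\widehat\Sigma$ be the diagonal matrix of these eigenvalues for $m=0$.

\begin{proposition}
\label{prop:takagi}
Suppose that $\|Y_m-M(h_m)\|\le\zeta$ for all $m$, and that $L\delta+\zeta\le c$. Then there is a diagonal matrix of signs $E$, independent of $m$, such that
$$
\|\widehat X_m-X(h_m)E\|+\|\widehat\Sigma-\Sigma\|\le C\zeta .
$$
Here $c$ and $C$ also depend on $\Sigma$.
\end{proposition}

The signs are harmless, since $UE$ is another Takagi factor of $R$.

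\begin{proof}
Let $x_1,\dots,x_r$ be the columns of $X(h)$. The operator $x\mapsto M(h)\bar x$ has the eigenvalue $\rho_j$ with eigenvector $x_j$, and the eigenvalue $-\rho_j$ with eigenvector $ix_j$. It vanishes on the orthogonal complement of these vectors. Each $\rho_j$ is thus a simple eigenvalue. Perturbation theory for symmetric matrices gives the bound, with signs that may depend on $m$. By (F1), $|x_j(h_{m+1})-x_j(h_m)|\le s_NL\delta$. If $L\delta+\zeta$ is small, our rule forces the signs at $m$ and $m+1$ to agree.
\end{proof}

In the regime \eqref{eq:regime}, Gaussian tails and a union bound show that the hypotheses hold, with probability tending to one, for
\begin{equation}
\zeta=(LB)^{1-q},\qquad\text{while}\qquad \frac1{2L^2B}\le\delta\le\frac1{L^2B}.
\label{eq:zeta}
\end{equation}

\subsection{Imaging functionals for reflectors of full rank}

Let $r=N$, and write $\im A=(A-A^*)/(2i)$. We define two Hermitian matrices,
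\begin{equation}
\cI_{\rm r}=\frac1B\sum_{m=0}^{n-1}\im\big(\widehat X_m^*\widehat X_{m+1}\big),\qquad
\cI_{\rm a}=\frac1B\sum_{m=0}^{n-1}\im\big(\widehat X_{m+1}\widehat X_m^*\big).
\label{eq:func}
\end{equation}
They measure the mean delays as seen from the reflector and from the array. Let $P_{\rm r}$ and $P_{\rm a}$ be unitary matrices whose columns are their eigenvectors, ordered by increasing eigenvalue. The estimators of Theorem \ref{thm:main} are
\begin{equation}
\widehat U=P_{\rm a}P_{\rm r}^*,\qquad \widehat R=\widehat U\widehat\Sigma\widehat U^T,\qquad \widehat L=\frac{\tr\cI_{\rm r}}{\tr S}.
\label{eq:est}
\end{equation}

Let $\langle\cdot\rangle$ denote the average over $h\in[0,B]$, and set $Q_{\rm a}=-i(\partial_hV)V^*$ at $z=L$. By (F1),
$$
X(h_m)^*X(h_{m+1})=I+i\int_{h_m}^{h_{m+1}}U^*Q(h)U\,dh+O(L^2\delta^2).
$$
The same expansion holds for $X(h_{m+1})X(h_m)^*$, with $Q_{\rm a}$ in place of $U^*QU$. Summing over $m$, we obtain under the hypotheses of Proposition \ref{prop:takagi}
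\begin{equation}
\big\|\cI_{\rm r}-(UE)^*\langle Q\rangle UE\big\|+\big\|\cI_{\rm a}-\langle Q_{\rm a}\rangle\big\|\le C\big(L^2\delta+\zeta/\delta\big).
\label{eq:disc}
\end{equation}

%%%%%%%%%%%%%%%
\section{Stability Analysis of the Imaging Functionals}
\label{sec:stab}

In this section we show that $\langle Q\rangle$ is close to a deterministic diagonal matrix. The main tool is a two-frequency estimate that is uniform in the distance and in the frequency offset.

\subsection{Decorrelation in frequency}

Let $\mathfrak g$ be the real space of traceless Hermitian matrices, with the inner product $(A,A')=\tr(AA')$. For Hermitian $H$, the operator $\ad_HA=i[H,A]$ is skew-symmetric on $\mathfrak g$. For real $h,h'$ we define the orthogonal operator $O_h(z)A=V(h,z)AV(h,z)^*$ on $\mathfrak g$, and we set
$$
K(z)=\E\big[O_h(z)O_{h'}(z)^{-1}\big],\qquad \eta=h-h' .
$$
The entries of $K$ are fourth-order moments of the transmission coefficients.

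\begin{proposition}
\label{prop:K}
We have $\|K(z)\|\le C\exp(-cz\min(\eta^2,1))$. Moreover, if $J\in\mathfrak g$ has zero diagonal and $|\eta|\ge1$, then
\begin{equation}
\Big|\int_0^L(J,K(z)J)\,dz\Big|\le C\,\frac{\|J\|^2}{|\eta|}.
\label{eq:osc}
\end{equation}
\end{proposition}

\begin{proof}
From \eqref{eq:sde}, $dO_h=(h\ad_S+\ad_D)O_h\,dz+\sum_\alpha\ad_{H_\alpha}O_h\circ dw_\alpha$. It\^o's formula gives
$$
K'=(h\ad_S+\ad_D)K-K(h'\ad_S+\ad_D)+\cL K,
$$
where $\cL K=\frac12\sum_\alpha[\ad_{H_\alpha},[\ad_{H_\alpha},K]]$. By (F2), $K$ commutes with conjugation by every modal phase, hence with $\ad_S$ and $\ad_D$. Therefore
\begin{equation}
K'=\eta\ad_SK+\cL K,\qquad K(0)={\rm Id}.
\label{eq:Kode}
\end{equation}

We equip the operators on $\mathfrak g$ with the Hilbert--Schmidt inner product. Then $K\mapsto\ad_SK$ is skew-symmetric, and $\cL$ is symmetric with
$$
(K,\cL K)=-\tfrac12\sum_\alpha\big\|[\ad_{H_\alpha},K]\big\|^2 .
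$$
By (F4), an element of the kernel of $\cL$ commutes with the adjoint representation of $SU(N)$. This representation is absolutely irreducible, so the kernel is spanned by $e={\rm Id}/\|{\rm Id}\|$. Let $g>0$ be the spectral gap of $-\cL$.

We now use a compensated energy, in the manner of \cite{SK}. The operator $f=\ad_Se$ is orthogonal to $e$, and it is nonzero because $S$ is not scalar. Put $x=(e,K)$, $y=(f,K)$ and $K^\perp=K-xe$, so that $|y|\le C\|K^\perp\|$. Equation \eqref{eq:Kode} yields
$$
(\|K\|^2)'\le-2g\|K^\perp\|^2,\qquad x'=-\eta y,\qquad y'=\eta\|f\|^2x+O\big((1+|\eta|)\|K^\perp\|\big).
$$
Let $\mu=\eta^2/(1+\eta^2)$ and $\mathcal N=\|K\|^2-\theta\eta xy/(1+\eta^2)$, with $\theta>0$. Then
$$
\mathcal N'\le-2g\|K^\perp\|^2-\theta\mu\|f\|^2x^2+\theta\mu y^2+C\theta\sqrt\mu\,|x|\,\|K^\perp\| .
$$
The sum of the last two terms is at most $\frac12\theta\mu\|f\|^2x^2+C\theta\|K^\perp\|^2$. For a small $\theta$ independent of $\eta$, we obtain $\frac12\|K\|^2\le\mathcal N\le2\|K\|^2$ and $\mathcal N'\le-c\mu\mathcal N$. This proves the first bound.

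The $s_j$ are distinct, so a matrix $J$ with zero diagonal can be written as $J=\ad_S\widetilde J$, with $\widetilde J\in\mathfrak g$ and $\|\widetilde J\|\le C\|J\|$. By \eqref{eq:Kode},
$$
(J,KJ)=-(\widetilde J,\ad_SKJ)=-\eta^{-1}\big(\widetilde J,(K'-\cL K)J\big).
$$
We integrate in $z$ and use the first bound to obtain \eqref{eq:osc}.
\end{proof}

\subsection{Self-averaging of the delay matrix}

Let $T=\bar sL\,I+\diag(\chi)$.

\begin{proposition}
\label{prop:Q}
For all $L\ge1$ and $B\ge1$,
$$
\E\|\langle Q\rangle-T\|^2=\E\|\langle Q_{\rm a}\rangle-T\|^2\le C\Big(\frac{\sqrt L+\log B}{B}+e^{-cL}\Big).
$$
\end{proposition}

The leading term is easy to interpret. At one frequency the variance of $Q$ is of order $L$, and the band contains about $B\sqrt L$ uncorrelated frequencies.

\begin{proof}
The matrix $Q_{\rm a}^T$ is the Wigner--Smith matrix of $V^T$, so the equality follows from (F2).

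Let $A=\diag(\chi)\in\mathfrak g$ and $J_\alpha=\ad_{H_\alpha}A$. The matrices $J_\alpha$ have zero diagonal. The matrix $A$ commutes with $S$ and $D$, and $\cG A=-(S-\bar sI)$ by (F3) and \eqref{eq:chi}. It\^o's formula gives
$$
d(V^*AV)=-V^*(S-\bar sI)V\,dz-\sum_\alpha V^*J_\alpha V\,dw_\alpha .
$$
Together with \eqref{eq:Q}, this shows that
$$
Q(h)-T=-O_h(L)^{-1}A-\sum_\alpha\int_0^LO_h(z)^{-1}J_\alpha\,dw_\alpha(z).
$$
By It\^o's isometry,
$$
\E\|\langle Q\rangle-T\|^2\le\frac2{B^2}\int_0^B\!\!\int_0^B\Big[(A,K(L)A)+\sum_\alpha\int_0^L(J_\alpha,K(z)J_\alpha)\,dz\Big]dh\,dh' .
$$
By Proposition \ref{prop:K}, the bracket is at most $C\min(L,\eta^{-2})$ for $|\eta|\le1$, and at most $C(|\eta|^{-1}+e^{-cL})$ for $|\eta|\ge1$. Since $\int_\R\min(L,\eta^{-2})\,d\eta=4\sqrt L$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $\kappa=L^{1/4}B^{-1/2}$, which tends to zero. By \eqref{eq:zeta}, the right-hand side of \eqref{eq:disc} is $O(1/B)$. Proposition \ref{prop:Q} then gives
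$$
\cI_{\rm r}=(UE)^*T\,UE+O_P(\kappa),\qquad \cI_{\rm a}=T+O_P(\kappa).
$$
Since $\tr T=L\tr S$, we have $\widehat L=L+O_P(\kappa)$.

By (H1) the eigenvalues of $T$ are simple, with gaps independent of $L$. Let $\Pi$ be the permutation matrix such that the diagonal of $\Pi^*T\Pi$ is increasing. There are modal phases $\Phi_1,\Phi_2$ for which
$$
P_{\rm a}=\Pi\Phi_1+O_P(\kappa),\qquad P_{\rm r}=(UE)^*\Pi\Phi_2+O_P(\kappa).
$$
Hence $\widehat U=\Phi UE+O_P(\kappa)$, where $\Phi=\Pi\Phi_1\Phi_2^*\Pi^*$ is a modal phase. It follows that $\widehat R=\Phi R\Phi+O_P(\kappa)$. All constants depend on $R$ only through $\Sigma$.
\end{proof}

\subsection{The case of a passive array}

The positive results use only the bound $\|Y_m-M(h_m)\|\le\zeta$, so the data need not come from an active array. Consider the configuration of \cite{AGJ}, now with the array far from the reflector. A single unknown source lies at the scaled distance $L_{\rm s}$ on the other side of the array.

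We assume that the receivers record the field and its axial derivative, so that the two directions of propagation can be separated. Any $N$ distinct receivers in $(0,a)$ then determine the mode amplitudes, because the $\phi_j$ form a Chebyshev system. The incoming amplitudes are $u_{\rm in}(h)=\hat f(h)V_{\rm s}(h,L_{\rm s})u_0$. Here $V_{\rm s}$ is a copy of $V$, the unit vector $u_0$ is unknown, and the unknown spectrum $\hat f$ does not vanish. The returning amplitudes are $u_{\rm out}=Mu_{\rm in}$.

\begin{proposition}
\label{prop:passive}
For $0<\theta\le1$, the normalized cross correlation
$$
Y(h)=\frac N\theta\int_h^{h+\theta}\frac{u_{\rm out}(h')\,u_{\rm in}(h')^*}{|u_{\rm in}(h')|^2}\,dh'
$$
satisfies $\E\|Y(h)-M(h)\|^2\le C\big(\theta^2L^2+\theta^{-1}L_{\rm s}^{-1/2}\big)$.
\end{proposition}

Take $\theta=\zeta/L^2$, and let $L_{\rm s}$ be a large enough power of $L$. In the proof below, the first error term is then deterministic and $o(\zeta)$. Chebyshev's inequality and a union bound control the second. So $Y_m=Y(h_m)$ meets the required bound with probability tending to one, and Theorems \ref{thm:main}(i) and \ref{thm:low} hold for one remote source and a passive array.

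\begin{proof}
Let $v=V_{\rm s}u_0$ and $A=u_0u_0^*-I/N\in\mathfrak g$. By (F1),
$$
Y(h)-M(h)=O(\theta L)+M(h)\,\frac N\theta\int_h^{h+\theta}\big(vv^*-I/N\big)\,dh' .
$$
We have $vv^*-I/N=V_{\rm s}AV_{\rm s}^*$. By the transposition symmetry in (F2), the mean inner product of its values at two frequencies is $(A^T,K(L_{\rm s})A^T)$. Proposition \ref{prop:K} bounds this by $Ce^{-c\eta^2L_{\rm s}}$, and it remains to integrate.
\end{proof}

%%%%%%%%%%%%%%%
\section{Limits of Arbitrary Imaging Functionals}
\label{sec:lim}

In this section $L\ge3$, $B\ge1$, $n\ge1$ and $0<\sigma\le1$ are arbitrary, and $h_0,\dots,h_n$ may be any points of $[0,B]$. We set
$$
\sigma_0=\frac{\sigma}{(n+1)L},\qquad \Lambda=\log\frac1{\sigma_0}.
$$
We give the observer more than the data, namely the one-way propagator with the smaller noise level $\sigma_0$.

Let $\bV_z=(V(h_m,z))_{m}$. This is an element of the Hilbert space $\mathcal E=(\C^{N\times N})^{n+1}$, in which products are taken componentwise. Let $\bZ$ be an independent standard complex Gaussian vector in $\mathcal E$. We denote by $p_z$ the density of $\bV_z+\sigma_0\bZ$, and by $\cH(z)=-\int p_z\log p_z$ its entropy.

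\subsection{The entropy of the propagator}

\begin{proposition}
\label{prop:entropy}
We have $\cH(L)-\cH(0)\le CB\sqrt L\,\Lambda^2$.
\end{proposition}

\begin{proof}
Let $\widetilde S=S-\bar sI$, and let $\widetilde V(h,z)=e^{-ih\bar sz}V(h,z)$ for complex $h$. Put $t=-2\im h$. By It\^o's formula and (F3),
$$
\E[\widetilde V\widetilde V^*]=\diag\big(e^{z(\Gamma+t\widetilde S)}\one\big).
$$
Let $v$ be a real unit vector and $v^\perp$ its component orthogonal to $\one$. Since $\one^T\widetilde S\one=0$,
$$
v^T(\Gamma+t\widetilde S)v\le-c|v^\perp|^2+C|t|\,|v^\perp|\le Ct^2 .
$$
Consequently $\E\|\widetilde V(h,L)\|^2\le Ne^{CLt^2}$, which is bounded for $|\im h|\le L^{-1/2}$.

Cover $[0,B]$ by $\lceil B\sqrt L\rceil$ intervals of length $L^{-1/2}$. Apply Cauchy's formula on the circle of radius $L^{-1/2}$ about the center of each interval. It shows that, at every point of the interval, $\widetilde V(h,L)$ differs from its Taylor polynomial of degree $k$ by at most $C2^{-k}$ in root mean square.

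Let $P$ be the orthogonal projection of $\mathcal E$ onto the space of sequences $(e^{ih_m\bar sL}F(h_m))_m$, where $F$ is a matrix polynomial of degree at most $k$ on each interval. The complex dimension $d_P$ of this space and the approximation error satisfy
$$
d_P\le N^2(k+1)\lceil B\sqrt L\rceil,\qquad \E\|(I-P)\bV_L\|^2\le C(n+1)4^{-k}.
$$

Entropy is subadditive over the two orthogonal components, and Gaussian laws maximize it for a given second moment. Also $\cH(0)$ is the entropy of $\sigma_0\bZ$, and $\|\bV_L\|^2=N(n+1)$. Using $\log(1+x)\le x$ for the second component, we get
$$
\cH(L)-\cH(0)\le d_P\log\Big(1+\frac{N(n+1)}{\sigma_0^2}\Big)+\frac{C(n+1)4^{-k}}{\sigma_0^2}.
$$
Since $(n+1)/\sigma_0^2\le e^{3\Lambda}$ and $\Lambda\ge1$, the choice $k=\lceil3\Lambda\rceil$ gives the result.
\end{proof}

\subsection{From entropy to loss of information}

\begin{proposition}
\label{prop:TV}
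For all $R\in\cR$ and $G\in SU(N)$,
\begin{equation}
\TV(\PP_R,\PP_{GRG^T})\le C\Lambda\,B^{1/2}L^{-1/4}.
\label{eq:TV}
\end{equation}
If $G=e^{itH_\alpha}$, the left-hand side is at most $C|t|\Lambda B^{1/2}L^{-1/4}+C/L$.
\end{proposition}

The reason is that a thin layer of medium next to the reflector acts on $R$ as a small random rotation, the same at all frequencies. If the data could detect such rotations, every layer would add a definite amount of entropy. This would contradict Proposition \ref{prop:entropy}.

\begin{proof}
\emph{Step 1: entropy production.} Let $\bV'_t$ be an independent copy of $\bV_t$. The multiplicative increments of $\bV$ are independent and stationary, so $\bV'_t\bV_z$ and $\bV_z\bV'_t$ both have the law of $\bV_{z+t}$. Left and right multiplications by unitary matrices are isometries of $\mathcal E$, and they preserve the law of $\bZ$. Hence
\begin{equation}
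p_{z+t}(y)=\E\,p_z\big((\bV'_t)^{-1}y\big)=\E\,p_z\big(y(\bV'_t)^{-1}\big).
\label{eq:conv}
\end{equation}
We introduce the divergence-free vector fields
$$
\partial_\alpha F(y)=\frac d{dt}F\big((y_me^{itH_\alpha})_m\big)\Big|_{t=0},\qquad
\partial_0F(y)=\frac d{dt}F\big((y_me^{it(h_mS+D)})_m\big)\Big|_{t=0}.
$$
The last expression in \eqref{eq:conv} and It\^o's formula give $\frac{\partial}{\partial z}p_z=\frac12\sum_\alpha\partial_\alpha^2p_z-\partial_0p_z$. Integrating by parts, we obtain de Bruijn's identity
$$
\cH'(z)=\frac12\sum_\alpha\mathcal J_\alpha(z),\qquad \mathcal J_\alpha(z)=\int\frac{(\partial_\alpha p_z)^2}{p_z}.
$$
These operations are legitimate because $p_z$ is the convolution of a Gaussian with a probability measure supported in a fixed compact set. Its derivatives have Gaussian decay, while $\log p_z$ and its gradient grow at most polynomially.

\emph{Step 2: monotonicity.} Left multiplications preserve Lebesgue measure and commute with $\partial_\alpha$. The function $(u,p)\mapsto u^2/p$ is convex. The middle expression in \eqref{eq:conv} and Jensen's inequality therefore show that each $\mathcal J_\alpha$ is nonincreasing. By Proposition \ref{prop:entropy},
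\begin{equation}
\sum_\alpha\mathcal J_\alpha(L)\le\frac2L\big(\cH(L)-\cH(0)\big)\le C\Lambda^2\frac B{\sqrt L}.
\label{eq:fisher}
\end{equation}

\emph{Step 3: rotations.} Let $p^G(y)=p_L(yG^{-1})$ be the density of $(\bV_L+\sigma_0\bZ)G$, and put $\ell(G)=\|\sqrt{p^G}-\sqrt{p_L}\|_{L^2}$. The total variation distance between $p^G$ and $p_L$ is at most $\ell(G)$. Right translations act isometrically on $L^2(\mathcal E)$, so
$$
\ell(GG')\le\ell(G)+\ell(G'),\qquad
\ell(e^{itH_\alpha})\le|t|\,\|\partial_\alpha\sqrt{p_L}\|_{L^2}=\tfrac12|t|\,\mathcal J_\alpha(L)^{1/2}.
$$
By \eqref{eq:fisher} the last quantity is at most $C|t|\Lambda B^{1/2}L^{-1/4}$. By (F4), $\ell(G)\le C\Lambda B^{1/2}L^{-1/4}$ for all $G\in SU(N)$.

\emph{Step 4: return to the data.} Given $y\in\mathcal E$, form $(y_mRy_m^T+\sigma Z_m)_m$ with new independent noise. This operation does not depend on $G$, and it cannot increase total variation. For $y=(\bV_L+\sigma_0\bZ)G$, the sequence $(y_mRy_m^T)_m$ differs from $\bV_LGRG^T\bV_L^T$ by at most $2\sigma_0\|\bZ\|+\sigma_0^2\|\bZ\|^2$. The mean of this quantity is at most $C\sigma_0(n+1)=C\sigma/L$.

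Two complex Gaussian laws with covariance $\sigma^2I$, whose means differ by $u$, are within $\|u\|/\sigma$ in total variation. So the image of $p^G$ under our operation is within $C/L$ of $\PP_{GRG^T}$. The same holds for $G=I$. Hence $\TV(\PP_R,\PP_{GRG^T})\le\ell(G)+C/L$, which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
In the regime \eqref{eq:regime} we have $\Lambda=O(\log L)$, so (ii) follows from \eqref{eq:TV}.

For (iii), let $H$ be a nonzero off-diagonal matrix among the $H_\alpha$, and set $R_t=e^{itH}Re^{itH^T}$. We claim that this curve is not tangent at $t=0$ to the compact manifold $\{\Phi R\Phi\}$. Otherwise $(H-\Theta)R+R(H-\Theta)^T=0$ for some real diagonal $\Theta$. The Hermitian matrix $A=U^*(H-\Theta)U$ then satisfies
$$
A_{jl}\rho_l+\rho_j\overline{A_{jl}}=0\qquad\text{for all }j,l.
$$
The $\rho_j$ are positive and distinct, so $A=0$. Thus $H=\Theta$, which is false. It follows that $d(R,R_t)\ge c'_R|t|$ for small $t$, with $c_R'>0$.

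Choose $t=c''L^{1/4}B^{-1/2}/\log L$, with $c''$ so small that $\TV(\PP_R,\PP_{R_t})\le1/2$ for large $L$. This is possible by Proposition \ref{prop:TV}. For any estimator, the events $\{d(\widehat R,R)<c_R't/2\}$ and $\{d(\widehat R,R_t)<c'_Rt/2\}$ are disjoint. Their probabilities, under $\PP_R$ and $\PP_{R_t}$ respectively, therefore add up to at most $3/2$. One of them is at most $3/4$.
\end{proof}

\begin{remark}
The noise level and the number of samples enter \eqref{eq:TV} only through $\Lambda$. Statement (ii) thus remains true whenever $\log(n/\sigma)=o(L^{(1-2b)/4})$. It also applies to noisy echoes of given unit illuminations $v_m$, since these have the form $Y_mv_m$.
\end{remark}

\subsection{The modal phases}

The next result shows that the distance $d$ discards only what no bandwidth can provide.

\begin{proposition}
\label{prop:phases}
Assume that $\Gamma^{(1)}$ is invertible. For all $R\in\cR$ and all $\Phi$, the laws of the noiseless function $M(\cdot)$ for the reflectors $R$ and $\Phi R\Phi$ are within $CL^{-1/2}$ in total variation.
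\end{proposition}

\begin{proof}
It suffices to compare $V(\cdot,L)$ with $V(\cdot,L)\Phi$, which has the law of $\Phi V(\cdot,L)$ by (F2). Write $\Phi=e^{i\Theta}$, with $\Theta=\diag(\vartheta)$ and $\vartheta\in[-\pi,\pi]^N$. The process $e^{iz\Theta/L}V(h,z)$ solves \eqref{eq:sde} with $dW$ replaced by
$$
e^{iz\Theta/L}\,dW\,e^{-iz\Theta/L}+L^{-1}\Theta\,dz .
$$
The first term defines a Brownian motion with the law of $W$. By the Cameron--Martin formula, the relative entropy due to the drift is $\vartheta^T(\Gamma^{(1)})^{-1}\vartheta/(2L)$. Pinsker's inequality concludes the proof.
\end{proof}

%%%%%%%%%%%%%%%
\section{Imaging Reflectors of Low Rank}
\label{sec:low}

When $r<N$, the functional $\cI_{\rm r}$ gives only the compression $U^*TU$, which in general does not determine $U$. We then use higher moments of the delay. For $\ell\in\R$ and an $N\times r$ matrix $U'$ with orthonormal columns, define
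$$
F_{\ell,U'}(t)=e^{\ell\lambda(t)}\,U'^*\diag(\psi(t))\,U' .
$$

\subsection{Identification from finitely many moments}

\begin{proposition}
\label{prop:ident}
Assume {\rm(H2)}. There is $k_0\ge1$, depending only on $\Gamma$ and $S$, with the following property. If $F_{\ell,U'}^{(k)}(0)=F_{0,U}^{(k)}(0)$ for $0\le k\le k_0$, then $\ell=0$ and $U'=\Phi U$ for some modal phase $\Phi$.
\end{proposition}

\begin{proof}
These equations are polynomial in $\ell$ and in the real and imaginary parts of $U$ and $U'$. By Hilbert's basis theorem there is $k_0$, which can be chosen the same for all $r\le N$, such that the equations for $k\le k_0$ imply those for all $k$. Thus $F_{\ell,U'}=F_{0,U}$ near $0$. In terms of the rows $u_j,u'_j$ of $U,U'$, this reads
\begin{equation}
e^{\ell\lambda(t)}\sum_j\psi_j(t)\,u_j'^*u_j'=\sum_j\psi_j(t)\,u_j^*u_j .
\label{eq:rows}
\end{equation}

By the Perron--Frobenius theorem, $\lambda$ and $\psi$ extend analytically to all real $t$, with $\lambda(t)$ the top eigenvalue of $\Gamma+tS$. So \eqref{eq:rows} holds on $\R$, and $\lambda(t)\ge\bar st$. The functions $\psi_j$ are positive and semialgebraic, so they lie between $t^{-C}$ and $t^C$ for large $t$. Taking the trace in \eqref{eq:rows} and letting $t\to+\infty$, we find $\ell=0$.

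By (H2), $u_j'^*u'_j=u_j^*u_j$ for every $j$. Hence corresponding rows differ by a phase.
\end{proof}

\subsection{Stability of the moments}

We consider the frequency correlation $\mathcal C(\eta)=\langle X(h)^*X(h+\eta)\rangle$. It is an entire function of $\eta$.

\begin{proposition}
\label{prop:corr}
For large $L$ and complex $\eta$ with $|\eta|\le1/L$,
$$
\E\|\mathcal C(\eta)-F_{L,U}(i\eta)\|^2\le C\big(L^2/B+e^{-cL}\big).
$$
\end{proposition}

\begin{proof}
Write $V_h=V(h,z)$, and let $A(z)=\diag(e^{(L-z)(\Gamma+i\eta S)}\one)$. On $[0,L]$ the matrices $A$ and $V_{h+\eta}$ are bounded by a constant. By (F3) and It\^o's formula,
$$
d(V_h^*AV_{h+\eta})=i\sum_\alpha V_h^*[A,H_\alpha]V_{h+\eta}\,dw_\alpha .
$$
We have $A(L)=I$. The spectral gap of $\Gamma$ gives $U^*A(0)U=F_{L,U}(i\eta)+O(e^{-cL})$.

For two columns $u,u'$ of $U$, let $f(h,z)=V_{h+\eta}u'u^*V_h^*$. Then $u^*V_h^*[A,H_\alpha]V_{h+\eta}u'=\tr([A,H_\alpha]f)$, and $[A,H_\alpha]$ has zero diagonal. By It\^o's isometry it suffices to prove that
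\begin{equation}
\E\int_0^L\Big|\int_0^Bf_{jl}(h,z)\,dh\Big|^2dz\le CL^2B,\qquad j\ne l .
\label{eq:smooth}
\end{equation}

The matrix $f$ satisfies
$$
df=ih[S,f]\,dz+\big(i\eta Sf+i[D,f]+\cG f\big)dz+i\sum_\alpha[H_\alpha,f]\,dw_\alpha .
$$
With $\tau=s_j-s_l\neq0$, Duhamel's formula gives
$$
f_{jl}(h,z)=e^{ih\tau z}f_{jl}(h,0)+\int_0^ze^{ih\tau(z-y)}\Big(g_0(h,y)\,dy+\sum_\alpha g_\alpha(h,y)\,dw_\alpha(y)\Big),
$$
where $g_0$ and the $g_\alpha$ are adapted and bounded uniformly in $h$ and $y$. For a bounded function $g$, Plancherel's theorem gives
$$
\int_\R\Big|\int_0^Be^{ih\tau z}g(h)\,dh\Big|^2dz\le CB .
$$
The initial term thus contributes at most $CB$ to \eqref{eq:smooth}. The drift contributes at most $CL^2B$, by Minkowski's inequality. The stochastic integrals contribute at most $CLB$, by It\^o's isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We take $b_0=4k_0+2$ and $q_0=2k_0+2$. Let $\Delta$ be the forward difference in $m$, and define
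$$
\cI_k=\frac1n\sum_{m=0}^{n-k}\widehat X_m^*\,\frac{\Delta^k\widehat X_m}{(i\delta)^k},\qquad 0\le k\le k_0 .
$$
By (F1), Proposition \ref{prop:takagi} and \eqref{eq:zeta}, with probability tending to one,
$$
\big\|\cI_k-i^{-k}E\,\mathcal C^{(k)}(0)E\big\|\le C\big(L^{k+1}\delta+L^k/n+\zeta\delta^{-k}\big)\le CL^k/B .
$$
Proposition \ref{prop:corr} and Cauchy's formula on the circle $|\eta|=1/L$ then yield
$$
\cI_k=F_{L,UE}^{(k)}(0)+O_P\big(L^{k_0+1}B^{-1/2}\big).
$$

Let $(\widehat L,\widehat U)$ be a measurable minimizer of $\sum_{k\le k_0}\|\cI_k-F_{\ell,U'}^{(k)}(0)\|$ over $(\ell,U')$. It exists because $U'$ ranges over a compact set and $F'_{\ell,U'}(0)=\ell\bar sI+O(1)$. Set $\widehat R=\widehat U\widehat\Sigma\widehat U^T$.

By minimality, the derivatives at $0$ of $F_{\widehat L,\widehat U}-F_{L,UE}$ up to order $k_0$ are $O_P(L^{k_0+1}B^{-1/2})$. Those of $e^{-L\lambda(t)}$ are $O(L^{k_0})$. Multiplying the two functions, we find that the derivatives at $0$ of
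$$
F_{\widehat L-L,\widehat U}-F_{0,UE}
$$
up to order $k_0$ are $O_P(L^{2k_0+1}B^{-1/2})$. This tends to zero since $b>b_0$.

The first derivative shows that $\widehat L-L$ lies in a fixed bounded interval with probability tending to one. Compactness and Proposition \ref{prop:ident} now imply that $\widehat L-L\to0$ and $\min_\Phi\|\widehat U-\Phi UE\|\to0$ in probability. Since $\widehat\Sigma\to\Sigma$, the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%
\section{Conclusions}

We have shown that a reflector in a random waveguide can be imaged from far beyond the equipartition distance, with no source or receiver near it and no calibration of the medium. The information that disappears from the mode powers survives in the travel times, and correlations across frequency extract it. For generic reflectors this works up to a depth of the order of the square of the bandwidth. Up to logarithmic factors, no method goes deeper or is more accurate.

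These results concern the diffusion limit of the lossless forward scattering model, with a fixed number of modes. The limit $\eps\to0$ is taken before $L\to\infty$, as in \cite{AGJ}, and we have not tracked the dependence of the constants on $N$. The positive results assume polynomially small noise, with exponents that we have not optimized. For reflectors of low rank we have shown that the required bandwidth lies between two powers of $L$, and the exact exponent remains open. The proofs use only the form of \eqref{eq:sde}, the irreducibility of $\Gamma$, the distinct positive slownesses and, where stated, (H1) or (H2). They therefore apply to any waveguide with such a limit, including three-dimensional ones and those with random boundaries.

\end{document}
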